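\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Point-wise doubling indices and circle maps]{Point-wise doubling indices of invariant measures and quasisymmetric classification of multicritical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant measure of a multicritical circle map is not doubling when the rotation number is of unbounded type. We compute, at every point and every scale, how badly doubling fails, and show that a conjugacy between two such maps is quasisymmetric if and only if it preserves the set of points where the failure is worst. This gives a complete arithmetic classification of these maps up to quasisymmetric conjugacy. As an application, we prove that a multicritical circle map is orbit-flexible if and only if its rotation number is of unbounded type. De Faria and Guarino had established orbit-flexibility for a set of rotation numbers of full measure.
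\end{abstract}
\maketitle

\section{\textbf{Introduction}}

An orientation-preserving homeomorphism of the circle $\T=\R/\Z$ is called \emph{quasisymmetric} if its lift $H$ satisfies, for some $M\geq 1$,
\begin{equation}\label{eq:qs}
M^{-1}\leq \frac{H(z+s)-H(z)}{H(z)-H(z-s)}\leq M \qquad (z\in\R,\ s>0).
\end{equation}
These maps go back to Beurling and Ahlfors \cite{BA}, and they form a group. Whether a topological conjugacy is quasisymmetric is a basic rigidity question in one-dimensional dynamics. In this paper we answer it for all conjugacies between multicritical circle maps.

A \emph{multicritical circle map} is an orientation-preserving $C^3$ homeomorphism $f$ of $\T$ whose set $\Crit(f)$ of critical points is finite and non-empty, each critical point $c$ being \emph{non-flat}: near $c$ we have $f=f(c)+\xi|\xi|^{d-1}$, where $d>1$ and $\xi$ is a local $C^3$ diffeomorphism with $\xi(c)=0$. We call $f$ \emph{unicritical} if $\#\Crit(f)=1$. We always assume that the rotation number $\alpha\in(0,1)$ is irrational. Let $\alpha=[a_1,a_2,\dots]$ be its continued fraction, let $p_n/q_n=[a_1,\dots,a_n]$, with $p_0=0$ and $q_0=1$, and put
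$$\theta_n=|q_n\alpha-p_n|.$$
The number $\alpha$ is of \emph{bounded type} if $\sup_n a_n<\infty$, and of \emph{unbounded type} otherwise.

Let $R_t(x)=x+t$. By Yoccoz \cite{Y}, $f$ has a \emph{linearization}, that is, an orientation-preserving homeomorphism $\phi$ with $f\circ\phi=\phi\circ R_\alpha$. The unique invariant probability measure $\mu_f$ of $f$ is the image of Lebesgue measure under $\phi$. If $g$ is another such map with the same rotation number, then for any $z,z'\in\T$ exactly one (orientation-preserving) conjugacy from $f$ to $g$ takes $z$ to $z'$.

Two sufficient conditions for a conjugacy $h$ to be quasisymmetric are known. The first is that $\alpha$ is of bounded type (Herman \cite{H} and \'Swi\k{a}tek \cite{S2}). The second is that $h(\Crit(f))=\Crit(g)$. This is due to Yoccoz for unicritical maps (see \cite{FM}) and to Estevez and de Faria \cite{EF} in general; see also Clark and van Strien \cite{CS}.

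The opposite direction was taken up by de Faria and Guarino \cite{FG22}. They call two orbits of $f$ \emph{geometrically equivalent} if a quasisymmetric homeomorphism commuting with $f$ carries one to the other, and they call $f$ \emph{orbit-flexible} if it has inequivalent orbits. Using the ergodicity of a skew product over the Gauss map, they proved that a unicritical map has uncountably many inequivalent orbits if $\alpha$ lies in a certain set of full Lebesgue measure. They also showed that non-quasisymmetric conjugacies are abundant among maps with more than one critical point. To our knowledge, two problems have remained open.
\begin{itemize}
\item[(A)] Is every multicritical circle map with rotation number of unbounded type orbit-flexible?
\item[(B)] Exactly which conjugacies are quasisymmetric?
\end{itemize}

We settle both, and state the answer to (B) in terms adapted from Rao, Xu and Zhang \cite{RXZ}. They measured point by point the rate at which the uniform Bernoulli measure of a Bedford-McMullen carpet fails to be doubling. From this they recovered an exceptional subset of the carpet which every bi-Lipschitz map has to preserve. Their indices are normalized by a function of the radius, which a quasisymmetric map does not respect. We therefore use the mass of a ball as its scale.

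\begin{defi}\textbf{(Point-wise doubling index)}
For $z\in\T$ and $n\geq0$, let $r_n(z)$ be the radius of the ball centered at $z$ which has $\mu_f$-measure $\theta_n$. The \emph{$n$-th doubling index} of $\mu_f$ at $z$ is
$$\delta_n(z;\mu_f)=\log_2\frac{r_{n-1}(z)}{r_n(z)},\qquad n\geq 1.$$
We set
$$V_f=\{z\in\T;\ \sup_{n}\delta_n(z;\mu_f)<\infty\}.$$
\end{defi}

\begin{remark}
The index counts how many times the radius must be doubled to multiply the mass by $\theta_{n-1}/\theta_n>a_{n+1}$. For a doubling measure it would be large whenever $a_{n+1}$ is large. So for $\alpha$ of unbounded type, $V_f$ consists of the points at which doubling fails as badly as possible at every level.
\end{remark}

For a finite set $E\subset\T$ write $qE=\{qx;\ x\in E\}\subset\T$. We denote by $\dist$ the distance in $\T$ or $\R$, by $d_H$ the Hausdorff distance, and by $\|x\|$ the distance from $x$ to $\Z$. Put
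\begin{equation}\label{eq:W}
W(E)=\{x\in\T;\ \sup_{n}a_{n+1}\dist(q_nx,q_nE)<\infty\}.
\end{equation}
Our first result computes the indices.

\begin{thm}\label{thm:formula}
Let $f$ be a multicritical circle map with a linearization $\phi$, and let $\Gamma_f=\phi^{-1}(\Crit(f))$. Then, uniformly in $x\in\T$ and $n\geq1$,
$$\delta_n(\phi(x);\mu_f)=2\log_2\big(1+a_{n+1}\dist(q_nx,q_n\Gamma_f)\big)+O(1).$$
In particular, $V_f=\phi(W(\Gamma_f))$.
\end{thm}

The set $V_f$ turns out to be a complete invariant, and this solves problem (B).

\begin{thm}\label{thm:main}
Let $f$ and $g$ be multicritical circle maps with the same rotation number, and let $h$ be a conjugacy from $f$ to $g$. Let $\phi$ be a linearization of $f$, and put
$$\Gamma_f=\phi^{-1}(\Crit(f)),\qquad \Gamma_g=(h\circ\phi)^{-1}(\Crit(g)).$$
Then the following are equivalent:

(i) $h$ is quasisymmetric;

(ii) $h(V_f)=V_g$;

(iii) $\displaystyle\sup_{n}\ a_{n+1}\,d_H(q_n\Gamma_f,\,q_n\Gamma_g)<\infty$.
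\end{thm}

\begin{remark}
The two maps may have different numbers of critical points, of different orders. Changing $h$ only translates $\Gamma_g$, so $f$ and $g$ are quasisymmetrically conjugate if and only if (iii) holds for some translate of $\Gamma_g$. The two sufficient conditions recalled above are the cases $\sup_n a_n<\infty$ and $\Gamma_f=\Gamma_g$ of (iii).
\end{remark}

Next we answer (A).

\begin{thm}\label{thm:flex}
Let $f$ and $g$ be multicritical circle maps with the same rotation number $\alpha$ of unbounded type.

(i) For every $z\in\T$, the points $z'$ for which the conjugacy taking $z$ to $z'$ is quasisymmetric form a meagre set which is null both for $\mu_g$ and for Lebesgue measure.

(ii) The map $f$ has uncountably many pairwise geometrically inequivalent orbits.

(iii) There is a meagre null set $Z_f\subset\T$, depending only on $f$, such that if $g$ is quasisymmetrically conjugate to $f$, then $\mu_g([c,c'])\in Z_f$ for all $c,c'\in\Crit(g)$.

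Consequently, a multicritical circle map is orbit-flexible if and only if its rotation number is of unbounded type.
\end{thm}

Finally, we identify the quasisymmetric centralizer of a unicritical map. Consider the subgroup
$$G_\alpha=W(\{0\})=\{t\in\T;\ \sup_n a_{n+1}\|q_nt\|<\infty\}.$$

\begin{thm}\label{thm:central}
Let $f$ be a multicritical circle map with a linearization $\phi$.

(i) For every $t\in G_\alpha$, the map $\phi\circ R_t\circ\phi^{-1}$ is quasisymmetric. If $f$ is unicritical, no other quasisymmetric homeomorphism commutes with $f$.

(ii) $G_\alpha$ has the cardinality of the continuum for every $\alpha$, and $\dim_HG_\alpha=1$ for Lebesgue almost every $\alpha$.
\end{thm}

\begin{example}
Let $\alpha=[1,1,b_1,1,1,b_2,\dots]$ with $(b_k)$ unbounded. Then $q_n$ is even if $n\equiv 2\pmod 3$, and $a_{n+1}=1$ otherwise, so $1/2\in G_\alpha$. Hence a unicritical map $f$ with this rotation number commutes with a quasisymmetric involution other than the identity. Moreover, $f$ is quasisymmetrically conjugate to every $g$ with rotation number $\alpha$ whose critical set consists of two points dividing $\mu_g$ into equal halves. Such a $g$ is obtained by lifting a unicritical map with rotation number $2\alpha$ under $z\mapsto 2z$. Thus the number of critical orbits is not a quasisymmetric invariant.
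\end{example}

Section \ref{sec:bounds} collects the known estimates on which we rely. In Section \ref{sec:lemmas} we describe the lengths of dynamical intervals at all points of the circle. Theorems \ref{thm:formula} and \ref{thm:main} are deduced in Section \ref{sec:main}, and Theorems \ref{thm:flex} and \ref{thm:central} in Section \ref{sec:appl}.

\section{\textbf{Estimates of lengths of dynamical intervals}}\label{sec:bounds}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on the maps under consideration, and $A\asymp B$ if $A\lesssim B\lesssim A$. Subsets of $\T$ are identified with $\Z$-periodic subsets of $\R$, and circle maps with their lifts, chosen so that $f(\phi(x))=\phi(x+\alpha)$.

Recall that $q_n\alpha-p_n=(-1)^n\theta_n$, $\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1}$ and $q_n\theta_{n-1}+q_{n-1}\theta_n=1$. It follows that for $n\geq1$,
\begin{equation}\label{eq:cf}
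\theta_{n+1}<\frac{\theta_{n-1}}2,\qquad \frac12<q_n\theta_{n-1}<1,\qquad \frac1{4a_{n+1}}<q_n\theta_n<\frac1{a_{n+1}}.
\end{equation}
Also, the points $j\alpha$, $0\leq j<q_n$, are $\theta_{n-1}$-separated in $\T$.

Fix $f$ and $\phi$, and define
$$L_n(x)=\phi(x+\theta_n)-\phi(x).$$
Then $L_n(x)$ and $L_n(x-\theta_n)$ are the lengths of the two intervals joining $\phi(x)$ to its images under $f^{q_n}$ and $f^{-q_n}$. For $z_1<z_2\leq z_3<z_4$ put
$$\Cr(z_1,z_2,z_3,z_4)=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)}.$$
The next theorem consists of \'Swi\k{a}tek's cross-ratio inequality and the real bounds of Herman and \'Swi\k{a}tek. Proofs for multicritical maps can be found in \cite{EF,FG24}.

\begin{thm}[\cite{S1,H,EF}]\label{thm:real}
For every multicritical circle map $f$ there is $C>1$ with the following properties.

(i) If finitely many quadruples $z^i_1<z^i_2<z^i_3<z^i_4<z^i_1+1$ are such that each point of $\T$ lies in at most $m$ of the arcs $[z^i_1,z^i_4]$, then
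$$\prod_i\frac{\Cr(f(z^i_1),f(z^i_2),f(z^i_3),f(z^i_4))}{\Cr(z^i_1,z^i_2,z^i_3,z^i_4)}\leq C^m.$$

(ii) $C^{-1}\leq L_n(x)/L_n(x-\theta_n)\leq C$ for all $x\in\R$ and $n\geq0$.

(iii) $C^{-1}\leq L_n(\gamma)/L_{n-1}(\gamma)\leq C$ for all $\gamma\in\Gamma_f$ and $n\geq1$.
\end{thm}

Let $SG=G'''/G'-\frac32(G''/G')^2$ be the Schwarzian derivative. The following is the negative Schwarzian property; see \cite{EFG}, and \cite{FG21,FG24} for the form with an arbitrary base point which we use.

\begin{thm}[\cite{EFG,FG21}]\label{thm:schwarz}
For every multicritical circle map $f$ there is $n_0$ such that $Sf^{q_n}(z)<0$ whenever $n\geq n_0$ and $(f^{q_n})'(z)\neq0$.
\end{thm}

We also need two classical facts about an increasing $C^3$ diffeomorphism $G$ of intervals with $SG<0$, see \cite{MS}: $G$ does not increase $\Cr$, and the minimum of $G'$ over a closed interval is attained at an endpoint.

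If $|x-y|\leq K\theta_n$, then $[y,y+\theta_n]$ is covered by boundedly many consecutive intervals $[x+k\theta_n,x+(k+1)\theta_n]$. So Theorem \ref{thm:real}(ii) gives
\begin{equation}\label{eq:slow}
L_n(x)\asymp L_n(y)\qquad\text{if } |x-y|\leq K\theta_n,
\end{equation}
with constants depending also on $K$. Since $\theta_n>2\theta_{n+2}$, it also gives
\begin{equation}\label{eq:decay}
L_n(x)\geq L_{n+2}(x)+L_{n+2}(x+\theta_{n+2})\geq(1+C^{-1})L_{n+2}(x).
\end{equation}

\section{\textbf{Lemmas}}\label{sec:lemmas}

\subsection{Almost parabolic maps}
The first lemma is Yoccoz's inequality (compare \cite{FM}). We include a proof, because we need the constants to depend only on the stated data.

\begin{lemma}\label{lem:yoccoz}
Let $z_0<z_1<\dots<z_N$ and $l_k=z_k-z_{k-1}$. Let $G:[z_0,z_{N-1}]\to[z_1,z_N]$ be a $C^3$ diffeomorphism with $SG<0$ and $G(z_k)=z_{k+1}$. Suppose that $K^{-1}\leq l_{k+1}/l_k\leq K$ for all $k$, and that $l_1,l_N\geq(z_N-z_0)/K$. Then
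$$l_k\asymp\frac{z_N-z_0}{\min\{k,N+1-k\}^2},\qquad 1\leq k\leq N,$$
with constants depending only on $K$.
\end{lemma}

\begin{proof}
We may assume that $z_N-z_0=1$. We may also assume that $N\geq30$, since otherwise every $l_k\asymp1$. Put $\Sigma(i,j)=l_i+\dots+l_j$.

\medskip
\textit{Step 1. Cross-ratios.} For $1\leq i<j\leq N$ let
$$X(i,j)=\Cr(z_{i-1},z_i,z_{j-1},z_j)=\frac{l_il_j}{\Sigma(i,j-1)\Sigma(i+1,j)}\asymp\frac{l_il_j}{\Sigma(i,j)^2}.$$
Since $SG<0$, we have $X(i+1,j+1)\leq X(i,j)$ for $j<N$. As $l_1\asymp l_N\asymp1$, for $1\leq m\leq N-1$ and $1\leq i\leq N-m$ we get
$$l_{N-m}\asymp X(N-m,N)\leq X(i,i+m)\leq X(1,1+m)\asymp l_{1+m}.$$
So $l_{N+1-k}\lesssim l_k$ for all $k$. Replacing $k$ by $N+1-k$, we obtain
\begin{equation}\label{eq:sym}
l_{N+1-k}\asymp l_k,\qquad\text{and hence}\qquad l_il_j\asymp l_{j-i}\,\Sigma(i,j)^2\quad(i<j).
\end{equation}
The choice $(i,j)=(m,2m)$ gives
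\begin{equation}\label{eq:2m}
l_{2m}\asymp\Sigma(m,2m)^2\qquad(2m\leq N).
\end{equation}
Put $T(m)=\Sigma(m,N-m)$. For $3m\leq N$, the choice $(i,j)=(m,N-m)$ gives $l_m^2\asymp l_{2m}T(m)^2$. By \eqref{eq:2m} and $\Sigma(m,2m)\leq T(m)$, it follows that
\begin{equation}\label{eq:T}
l_m\lesssim T(m)^2\qquad(3m\leq N).
\end{equation}

\medskip
\textit{Step 2. Monotonicity.} We claim that
\begin{equation}\label{eq:mono}
l_k\lesssim l_i\qquad\text{if } i\leq k\leq N+1-i.
\end{equation}
By the minimum principle, $P=\{G'>1\}$ is an interval or empty. The function $G(z)-z$ takes the value $l_k$ at $z_{k-1}$. It increases on $P$ and is non-increasing on each side of $P$. Let $j=N+1-i$. If $P$ is empty or $z_{k-1}\leq\inf P$, then $l_k\leq l_i$. If $z_{j-1}\geq\sup P$, then $l_j\geq l_N\geq l_k/K$. In the remaining case $z_{k-1},z_{j-1}\in P$, and $l_k\leq l_j$. Since $l_j\asymp l_i$, the claim follows.

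\medskip
\textit{Step 3. Upper bound.} Let $k=2m\leq(N+1)/2$. By \eqref{eq:mono}, $\Sigma(m,2m)\gtrsim ml_k$. So \eqref{eq:2m} gives $l_k\gtrsim m^2l_k^2$, that is, $l_k\lesssim k^{-2}$. Consecutive lengths are comparable, so by \eqref{eq:sym} we have $l_k\lesssim\min\{k,N+1-k\}^{-2}$ for every $k$.

\medskip
\textit{Step 4. Lower bound.} Let $3m\leq N$. Then $T(m)-T(m+1)=l_m+l_{N-m}\asymp l_m$ and $T(m+1)\geq l_{m+1}\gtrsim l_m$, so $T(m)\asymp T(m+1)$. By \eqref{eq:T},
$$\frac1{T(m+1)}-\frac1{T(m)}\asymp\frac{l_m}{T(m)^2}\lesssim1.$$
Since $T(1)\asymp1$, we get $T(m)\gtrsim1/m$. On the other hand, \eqref{eq:mono} and Step 3 give
$$T(m)\lesssim\sum_{k\geq1}\min\{l_m,k^{-2}\}\lesssim\sqrt{l_m}.$$
Hence $l_m\gtrsim m^{-2}$ for $m\leq N/3$.

Finally, let $N/3<k\leq(N+1)/2$ and $m=\lfloor k/2\rfloor$. At least $N/24$ indices in $[m,2m]$ do not exceed $N/3$, so $\Sigma(m,2m)\gtrsim1/N$. By \eqref{eq:2m}, $l_k\asymp l_{2m}\gtrsim N^{-2}$. The remaining indices are covered by \eqref{eq:sym}.
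\end{proof}

\subsection{The critical lattice}
For $n\geq1$ set
$$\Lambda_n=\Gamma_f+q_n^{-1}\Z,\qquad d_n(x)=\frac{\dist(x,\Lambda_n)}{\theta_n}.$$
Multiplying by $q_n$ and using \eqref{eq:cf}, we see that
\begin{equation}\label{eq:dn}
d_n(x)=\frac{\dist(q_nx,q_n\Gamma_f)}{q_n\theta_n}\asymp a_{n+1}\dist(q_nx,q_n\Gamma_f).
\end{equation}

Estevez and de Faria \cite{EF} divide the atoms of a dynamical partition into large ``critical spots'' and almost parabolic ``bridges''. The next proposition expresses this picture as one formula valid on the whole circle. In the linearizing coordinate, the critical spots lie along the finite union of lattices $\Lambda_n$.

\begin{prop}\label{prop:profile}
Uniformly in $x\in\R$ and $n\geq1$,
$$L_n(x)\asymp\frac{L_{n-1}(x)}{(1+d_n(x))^2}.$$
\end{prop}

\begin{proof}
For each fixed $n$ both sides are positive, continuous and periodic. So we may assume that $n\geq n_0$ and $2\theta_{n-1}<1$. The critical set of $f^{q_n}$ is $\phi(C_n)$, where
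$$C_n=\{\gamma-j\alpha;\ \gamma\in\Gamma_f,\ 0\leq j<q_n\}.$$
We have $|j\alpha-jp_n/q_n|<\theta_n$ for $0\leq j<q_n$, and the numbers $jp_n/q_n$ run through $q_n^{-1}\Z$ modulo $1$. Hence
\begin{equation}\label{eq:CL}
d_H(C_n,\Lambda_n)<\theta_n,\qquad\text{so that}\qquad 1+\frac{\dist(x,C_n)}{\theta_n}\asymp1+d_n(x).
\end{equation}

\medskip
\textit{Case 1.} $x\in C_n$.

For $y\in\R$ let
$$X(y)=\Cr\big(\phi(y),\phi(y+\theta_n),\phi(y+\theta_{n-1}),\phi(y+2\theta_{n-1})\big).$$
By \eqref{eq:slow} at level $n-1$, we have $X(y)\asymp L_n(y)/L_{n-1}(y)$. Write $x=\gamma-j\alpha$ with $0\leq j<q_n$. The arcs $[x,x+2\theta_{n-1}]+i\alpha$, $0\leq i<j$, cover each point of $\T$ at most three times. Theorem \ref{thm:real}(i) therefore gives $X(\gamma)\leq C^3X(x)$, while $X(\gamma)\asymp1$ by Theorem \ref{thm:real}(iii). Since $L_n\leq L_{n-1}$, we conclude that $L_n(x)\asymp L_{n-1}(x)$.

\medskip
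\textit{Case 2.} $u<x<v$, where $u$ and $v$ are consecutive points of $C_n$.

By \eqref{eq:CL} and \eqref{eq:cf}, $v-u\leq q_n^{-1}+2\theta_n\leq4\theta_{n-1}$. Put $\ell=L_{n-1}(x)$. Then \eqref{eq:slow} and Case 1 give
$$L_n(u)\asymp L_n(v)\asymp\ell,\qquad\phi(v)-\phi(u)\lesssim\ell.$$
If $v-u\leq3\theta_n$, then $d_n(x)\lesssim1$ and $L_n(x)\asymp L_n(u)\asymp\ell$, as required.

Otherwise put $y_k=u+(k+1)\theta_n$, and let $N\geq1$ be the largest integer with $y_N<v$. The map $G=f^{q_n}-p_n$ has no critical point in $\phi((u,v))$, so $SG<0$ there by Theorem \ref{thm:schwarz}. Moreover $G(\phi(y))=\phi(y+(-1)^n\theta_n)$. The lengths $l_k=\phi(y_k)-\phi(y_{k-1})=L_n(y_{k-1})$ satisfy $l_k\asymp l_{k+1}$ and $l_1\asymp l_N\asymp\ell$ by \eqref{eq:slow}. Thus Lemma \ref{lem:yoccoz} applies to the points $\phi(y_k)$, after conjugating by $z\mapsto-z$ if $n$ is odd. It yields
$$L_n(y_{k-1})\asymp\frac{\ell}{\min\{k,N+1-k\}^2},\qquad1\leq k\leq N.$$
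Choose $k$ with $|x-y_{k-1}|\leq2\theta_n$. Then $L_n(x)\asymp L_n(y_{k-1})$ and
$$\min\{k,N+1-k\}\asymp1+\dist(x,\{u,v\})/\theta_n.$$
The proposition now follows from \eqref{eq:CL}.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $n\geq1$, let $I$ be a closed interval with $\theta_n\leq|I|\leq\theta_{n-1}$, and let $x\in I$. Then
$$|\phi(I)|\asymp\frac{L_{n-1}(x)}{\theta_n}\int_I\frac{dy}{(1+d_n(y))^2}.$$
\end{lemma}

\begin{proof}
Divide $I$ into intervals $J$ with $\theta_n\leq|J|\leq2\theta_n$. By \eqref{eq:slow}, $|\phi(J)|\asymp L_n(y)$ for every $y\in J$. Hence $|\phi(I)|\asymp\theta_n^{-1}\int_IL_n(y)\,dy$. Now apply Proposition \ref{prop:profile}, and note that $L_{n-1}(y)\asymp L_{n-1}(x)$ on $I$.
\end{proof}

\section{\textbf{Proofs of Theorem \ref{thm:formula} and Theorem \ref{thm:main}}}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:formula}}]
Let $z=\phi(x)$. The ball of radius $r_n(z)$ about $z$ is the image under $\phi$ of an interval $(y,y+\theta_n)$ containing $x$. By \eqref{eq:slow},
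\begin{equation}\label{eq:rL}
2r_n(z)=L_n(y)\asymp L_n(x).
\end{equation}
So $r_{n-1}(z)/r_n(z)\asymp(1+d_n(x))^2$ by Proposition \ref{prop:profile}, and \eqref{eq:dn} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The map $\psi=h\circ\phi$ is a linearization of $g$. We write $L_n^f,\Lambda_n^f,d_n^f$ for the objects attached to $(f,\phi)$, and $L_n^g,\Lambda_n^g,d_n^g$ for those attached to $(g,\psi)$. Let $H=\psi\circ\phi^{-1}$ be the lift of $h$.

\medskip
(i)$\Rightarrow$(ii). By \eqref{eq:qs}, $H(z+2^ks)-H(z)\leq(1+M)^k(H(z+s)-H(z))$ for all $k\geq0$. Let $z=\phi(x)\in V_f$. By \eqref{eq:rL} there is $k$ such that $L^f_{n-1}(x)\leq2^kL^f_n(x)$ for all $n$. Taking $s=L_n^f(x)$, we obtain $L^g_{n-1}(x)\leq(1+M)^kL^g_n(x)$ for all $n$. By \eqref{eq:rL} for $g$, this means that $h(z)=\psi(x)\in V_g$. The same argument applies to $h^{-1}$, so $h(V_f)=V_g$.

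\medskip
(ii)$\Rightarrow$(iii). By Theorem \ref{thm:formula}, (ii) says that $W(\Gamma_f)=W(\Gamma_g)$. Every finite set $E$ is contained in $W(E)$, so $\Gamma_f\subset W(\Gamma_g)$ and $\Gamma_g\subset W(\Gamma_f)$. As both sets are finite, this is (iii).

\medskip
(iii)$\Rightarrow$(i). By \eqref{eq:cf} and (iii),
$$d_H(\Lambda_n^f,\Lambda_n^g)=q_n^{-1}d_H(q_n\Gamma_f,q_n\Gamma_g)\lesssim\theta_n.$$
Hence $|d_n^f-d_n^g|\lesssim1$, and so $1+d_n^f\asymp1+d_n^g$, uniformly in $n$ and on $\R$. Put $\lambda_n(x)=L_n^g(x)/L_n^f(x)$. Proposition \ref{prop:profile} gives
\begin{equation}\label{eq:lambda}
\lambda_n(x)\asymp\lambda_{n-1}(x),
\end{equation}
and Lemma \ref{lem:interval} gives
\begin{equation}\label{eq:ratio}
\frac{|\psi(I)|}{|\phi(I)|}\asymp\lambda_{n-1}(x)\qquad\text{if } x\in I\text{ and }\theta_n\leq|I|\leq\theta_{n-1}.
\end{equation}

It suffices to verify \eqref{eq:qs} for small $s$. Indeed, $H$ is increasing and continuous and $H(z+1)=H(z)+1$, so both increments are comparable to $s$ when $s$ is bounded below. Let $z=\phi(x)$, and let $I$ and $J$ be the preimages under $\phi$ of $[z-s,z]$ and $[z,z+s]$, named so that $|I|\geq|J|$. For small $s$ there are $1\leq n\leq n'$ with
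$$\theta_n<|I|\leq\theta_{n-1},\qquad\theta_{n'}<|J|\leq\theta_{n'-1}.$$
Both intervals have $x$ as an endpoint, so by \eqref{eq:slow},
$$L_n^f(x)\lesssim|\phi(I)|=s=|\phi(J)|\lesssim L^f_{n'-1}(x).$$
By \eqref{eq:decay}, $n'-n$ is bounded by a constant depending only on $f$. Thus \eqref{eq:ratio} and a bounded number of applications of \eqref{eq:lambda} give
$$\frac{|\psi(I)|}{|\psi(J)|}\asymp\frac{\lambda_{n-1}(x)}{\lambda_{n'-1}(x)}\asymp1.$$
This is \eqref{eq:qs}.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:flex} and \ref{thm:central}}}\label{sec:appl}

\begin{lemma}\label{lem:small}
Let $\alpha$ be of unbounded type and let $E\subset\T$ be finite. Then $W(E)$ is meagre and Lebesgue null. So is $\phi(W(E))$, for any linearization $\phi$ of a multicritical circle map with rotation number $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:cf}, $W(E)$ is the union over integers $K\geq1$ of the closed sets
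$$W_K=\{x;\ \dist(x,E+q_n^{-1}\Z)\leq K\theta_n\text{ for all }n\geq1\}.$$
For every $n$, the measure of $W_K$ in $\T$ is at most $2K\,\#E\,q_n\theta_n<2K\,\#E/a_{n+1}$. So $W_K$ is null, hence nowhere dense, and $\phi(W_K)$ is nowhere dense as well.

It remains to show that $\phi(W_K)$ has no Lebesgue density point. Let $x\in W_K$, put $m=(2K+2)\#E+1$, and take any of the infinitely many $n$ with $a_{n+1}>m+2K$. Choose $u\in\Lambda_n$ with $|u-x|\leq q_n^{-1}$, and consider
$$J_k=[u+k\theta_n,u+(k+1)\theta_n],\qquad0\leq k<m.$$
Since $(m+2K)\theta_n<q_n^{-1}$, at most $\#E$ points of $E+q_n^{-1}\Z$ lie within $K\theta_n$ of $\bigcup_kJ_k$. The closed $K\theta_n$-neighborhood of each such point meets at most $2K+2$ of the $J_k$. Hence some $J_k$ is disjoint from $W_K$.

This interval lies within $2q_n^{-1}<4\theta_{n-1}$ of $x$, and $d_n\leq m$ on it. By \eqref{eq:slow} and Proposition \ref{prop:profile}, $\phi(J_k)$ lies within a bounded multiple of $L_{n-1}(x)$ from $\phi(x)$, and $|\phi(J_k)|\gtrsim m^{-2}L_{n-1}(x)$. Since $m$ is fixed and $L_{n-1}(x)\to0$, the point $\phi(x)$ is not a density point of $\phi(W_K)$.
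\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:flex}}]
(i) Fix linearizations $\phi$ of $f$ and $\psi$ of $g$. Put $\Gamma=\psi^{-1}(\Crit(g))$, fix $\gamma\in\Gamma_f$, and write $z=\phi(x)$. The conjugacy taking $z$ to $\psi(y)$ is $h=\psi\circ R_{y-x}\circ\phi^{-1}$, and for this conjugacy $\Gamma_g=\Gamma-y+x$. If $h$ is quasisymmetric, then $\gamma\in W(\Gamma-y+x)$ by Theorem \ref{thm:main}, which is the same as $y\in W(\Gamma+x-\gamma)$. So the set in question is contained in $\psi(W(\Gamma+x-\gamma))$. By Lemma \ref{lem:small}, it is meagre and null for both measures.

(ii) Apply (i) with $g=f$ to each point of a given orbit. We find that the union of all orbits equivalent to the given one is meagre. By Baire's theorem there are uncountably many equivalence classes.

(iii) Let $h$ be a quasisymmetric conjugacy, and let $\gamma,\gamma'\in\Gamma_g$ correspond to $c,c'$. By Theorem \ref{thm:main}, $\gamma,\gamma'\in W(\Gamma_f)$. Hence
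$$\mu_g([c,c'])\equiv\gamma'-\gamma\in W(\Gamma_f-\Gamma_f)=:Z_f.$$
The difference set $\Gamma_f-\Gamma_f$ does not depend on $\phi$, and $Z_f$ is meagre and null by Lemma \ref{lem:small}.

If $\alpha$ is of bounded type, then condition (iii) of Theorem \ref{thm:main} always holds, so all orbits of $f$ are equivalent. Together with (ii), this proves the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:central}}]
(i) The orientation-preserving homeomorphisms commuting with $f$ are the maps $\phi\circ R_t\circ\phi^{-1}$. For such a map $\Gamma_g=\Gamma_f-t$, and
$$d_H(q_n\Gamma_f,\,q_n\Gamma_f-q_nt)\leq\|q_nt\|,$$
with equality if $f$ is unicritical. Now apply Theorem \ref{thm:main}.

(ii) Let $t=\sum_{j\geq1}b_j\theta_{4j}$ with $b_j\in\{0,1\}$. Since $\theta_{k+4}<\theta_k/4$, different sequences $(b_j)$ give different points of $[0,1)$. As $\theta_{4j}=q_{4j}\alpha-p_{4j}$, we have $\|q_n\theta_{4j}\|\leq\min\{q_{4j}\theta_n,\,q_n\theta_{4j}\}$. Using also $q_{k+4}\geq4q_k$, we obtain
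$$\|q_nt\|\leq\theta_n\sum_{4j<n}q_{4j}+q_n\sum_{4j\geq n}\theta_{4j}\leq3q_n\theta_n<\frac3{a_{n+1}}.$$
So $G_\alpha$ has the cardinality of the continuum.

For the dimension, let $\alpha$ be of unbounded type and fix $K\geq16$. Let $n_1<n_2<\cdots$ be the indices $n\geq1$ with $a_{n+1}>K$, and put $Q_k=q_{n_k}$ and $\Theta_k=\theta_{n_k}$. By an \emph{interval of rank $k$} we mean a closed interval of radius $4\Theta_k$ centered at a point of $Q_k^{-1}\Z$. If $t$ lies in an interval of every rank, then $a_{n+1}\|q_nt\|\leq K$ for all $n\geq1$, so $t\in G_\alpha$.

By \eqref{eq:cf}, intervals of rank $k$ are separated by gaps of length at least $\varepsilon_k=1/(2Q_k)$. Also $\Theta_k<\Theta_{k-1}/16$ and $\Theta_{k-1}Q_k>1/2$. So each interval of rank $k-1$ contains at least
$$m_k=\lfloor7\Theta_{k-1}Q_k\rfloor\geq5\Theta_{k-1}Q_k>2$$
intervals of rank $k$. We have $m_{k+1}\varepsilon_{k+1}\geq\Theta_k$, and by \eqref{eq:cf},
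$$m_2\cdots m_k\geq\frac{\Theta_1}{\Theta_k}\prod_{i=2}^k5Q_i\Theta_i\geq\frac{\Theta_1}{\Theta_k}\prod_{i=2}^k\frac1{a_{n_i+1}}.$$
The standard lower bound for such Cantor sets \cite[Example 4.6]{Fal} yields
$$\dim_HG_\alpha\geq\liminf_{k\to\infty}\frac{\log(m_2\cdots m_k)}{-\log(m_{k+1}\varepsilon_{k+1})}\geq1-\limsup_{k\to\infty}\frac{\sum_{i\leq k}\log a_{n_i+1}}{\log(1/\Theta_k)}.$$
By \eqref{eq:cf}, $\log(1/\Theta_k)\geq\frac12(n_k-1)\log2$. Hence, by Birkhoff's theorem for the Gauss map, for almost every $\alpha$ the last limit superior is at most $2/\log2$ times the integral of $\log a_1$ over $\{a_1>K\}$ with respect to the Gauss measure. This integral tends to $0$ as $K\to\infty$, so $\dim_HG_\alpha=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

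\bibitem{CS} T. Clark and S. van Strien, \emph{Quasisymmetric rigidity in one-dimensional dynamics}, preprint, 2018.

\bibitem{EF} G. Estevez and E. de Faria, \emph{Real bounds and quasisymmetric rigidity of multicritical circle maps}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5583--5616.

\bibitem{EFG} G. Estevez, E. de Faria and P. Guarino, \emph{Beau bounds for multicritical circle maps}, Indag. Math. \textbf{29} (2018), 842--859.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FG21} E. de Faria and P. Guarino, \emph{There are no $\sigma$-finite absolutely continuous invariant measures for multicritical circle maps}, Nonlinearity \textbf{34} (2021), 6727--6749.

\bibitem{FG22} E. de Faria and P. Guarino, \emph{Quasisymmetric orbit-flexibility of multicritical circle maps}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 3271--3310.

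\bibitem{FG24} E. de Faria and P. Guarino, \emph{Dynamics of Circle Mappings}, 2nd ed., IMPA Monographs, Springer, 2024.

\bibitem{FM} E. de Faria and W. de Melo, \emph{Rigidity of critical circle mappings I}, J. Eur. Math. Soc. \textbf{1} (1999), 339--392.

\bibitem{H} M. Herman, \emph{Conjugaison quasi-sym\'etrique des hom\'eomorphismes analytiques du cercle \`a des rotations}, manuscript, 1988.

\bibitem{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{RXZ} H. Rao, Y.-L. Xu and Y. Zhang, \emph{Point-wise doubling indices of measures and its application to bi-Lipschitz classification of Bedford-McMullen carpets}, arXiv preprint, January 2025.

\bibitem{S1} G. \'Swi\k{a}tek, \emph{Rational rotation numbers for maps of the circle}, Comm. Math. Phys. \textbf{119} (1988), 109--128.

\bibitem{S2} G. \'Swi\k{a}tek, \emph{On critical circle homeomorphisms}, Bol. Soc. Brasil. Mat. \textbf{29} (1998), 329--351.

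\bibitem{Y} J.-C. Yoccoz, \emph{Il n'y a pas de contre-exemple de Denjoy analytique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 141--144.

\end{thebibliography}

\end{document}
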